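\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cp}{\mathbin{\square}}

\title{A one-lemma proof of the $2/3$ bound for Vizing's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aliabadi and Krop proved that $\gamma(G\cp H)\ge\frac23\gamma(G)\gamma(H)$
for all graphs $G$ and $H$. We give a self-contained proof of about a page.
It consists of one inequality, valid for every set of vertices of $H$, applied
to two sets with no edges between them. The proof also gives their sharper
packing inequality, and extends it from packings to all independent sets.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, simple and nonempty. For a vertex set $Y$ in a graph $H$,
let $N(Y)$ be the set of all vertices that have a neighbor in $Y$. Note that
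$N(Y)$ may meet $Y$. Put $N[Y]=Y\cup N(Y)$. A set $X\subseteq V(H)$
\emph{dominates} $Y$ if $Y\subseteq N[X]$. The least size of such a set $X$ is
$\gamma_H(Y)$, and $\gamma(H)=\gamma_H(V(H))$ is the domination number.

A \emph{packing} (or $2$-packing) is a set of vertices with pairwise disjoint
closed neighborhoods, and $\rho(H)$ is the largest size of a packing. A packing
$P$ is independent, and no vertex dominates two of its members. Hence
$\gamma_H(P)=|P|$, and so $\rho\le\gamma$ in every graph.

The Cartesian product $G\cp H$ has vertex set $V(G)\times V(H)$, two vertices
being adjacent if they are equal in one coordinate and adjacent in the other.

\subsection*{Previous results}
Vizing \cite{V} conjectured that $\gamma(G\cp H)\ge c\,\gamma(G)\gamma(H)$
always holds with $c=1$. Clark and Suen \cite{CS} proved it with $c=1/2$, and
lower-order terms were gained by Suen and Tarr \cite{ST} and by Zerbib
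\cite{Z}. Bre\v{s}ar \cite{B} proved that
$3\gamma(G\cp H)\ge(2\gamma(G)-\rho(G))\gamma(H)$. In 2026, Steiner \cite{S}
reached $c=(5+\sqrt{73})/24\approx0.5643$, and then Aliabadi and Krop \cite{AK}
reached $c=2/3$. To our knowledge this is the best known constant, and theirs
is the only previous proof. We prove their result in the following form.

\begin{theorem}
Let $G$ and $H$ be graphs, let $P$ be an independent set of $H$, and put
$W=V(H)\setminus N[P]$. Then
\begin{equation}\label{eq:main}
3\gamma(G\cp H)\ \ge\
\bigl(3\gamma(G)-\rho(G)\bigr)\gamma_H(P)
+\bigl(2\gamma(G)-\rho(G)\bigr)\gamma_H(W).
\end{equation}
Consequently, for all graphs $G$ and $H$,
\begin{equation}\label{eq:23}
\gamma(G\cp H)\ \ge\ \tfrac23\gamma(G)\gamma(H)
+\tfrac13\bigl|\gamma(G)\rho(H)-\rho(G)\gamma(H)\bigr|
\ \ge\ \tfrac23\gamma(G)\gamma(H).
\end{equation}
\end{theorem}

When $P$ is a packing, \eqref{eq:main} is Theorem~1.1 of \cite{AK}. The bounds
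in \eqref{eq:23} are Corollary~1.2 and Theorem~1.3 of \cite{AK}.

\subsection*{What is new}
We do not improve the constant. The contribution is a simpler proof, together
with the extension of \eqref{eq:main} to independent sets.

The proof in \cite{AK} partitions $H$ into parts of two kinds: the closed
neighborhoods of the vertices of a packing, and leftover parts. Different
arguments handle the two kinds, and the first kind is counted in two ways.
Seven lemmas lead to four counting inequalities, which are then combined by
an elimination and a convex combination.

Our observation is that the packing needs no argument of its own. One weighted
inequality holds for \emph{every} subset of $V(H)$, and \eqref{eq:main} follows
by adding its instances for $P$ and for $W$. This removes the partition into
two kinds of parts, both special counts on the neighborhoods of the packing
\cite[Lemmas 2.4, 3.5 and 3.6]{AK}, and the system of inequalities. Those
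counts rely on the neighborhoods being disjoint, which is why the packing
hypothesis disappears with them.

The ingredients we keep are due to others, and are all proved below. The double
count in the lemma is that of Clark and Suen \cite{CS}. It was used relative to
a subset by Aharoni and Szab\'o \cite{AS} and in \cite{AK}, and with weights
in work on Roman domination \cite{W,YR}. The pairing step is due to Bre\v{s}ar
\cite{B} and Steiner \cite{S}. The choice of $P$ and $W$ and the final use of
symmetry come from \cite{AK}.

\section{The proof}

Fix a minimum dominating set $D$ of $G\cp H$. For $Y\subseteq V(H)$ write
\[
d(Y)=|D\cap(V(G)\times Y)|.
\]

\begin{lemma}
For every $Y\subseteq V(H)$ and every $k\ge1$,
\[
(k+1)\,d(Y)+k\,d(N(Y))\ \ge\ \bigl((k+1)\gamma(G)-\rho(G)\bigr)\,\gamma_H(Y).
\]
\end{lemma}

\begin{proof}
Let $m=\gamma_H(Y)$, and partition $Y$ into sets $Y_1,\dots,Y_m$, each
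dominated by a single vertex of $H$. Let $A_i$ be the projection of
$D\cap(V(G)\times Y_i)$ to $V(G)$, and let $U_i=V(G)\setminus N[A_i]$.

Fix $g\in V(G)$ and let $B_g=\{h\in N(Y):(g,h)\in D\}$. If $g\in U_i$ and
$y\in Y_i$, then no vertex of $D$ in $V(G)\times\{y\}$ dominates $(g,y)$, so
$(g,h)\in D$ for some neighbor $h$ of $y$. Thus $B_g$ dominates $Y_i$ whenever
$g\in U_i$. If this happens for $j$ indices $i$, then $B_g$ and $m-j$ more
vertices dominate $Y$, so $j\le|B_g|$ by the definition of $m$. Summing over
$g$ gives the first of the bounds
\begin{equation}\label{eq:sums}
\sum_i|U_i|\le d(N(Y)),\qquad \sum_i|A_i|\le d(Y).
\end{equation}
The second holds because the sets $Y_i$ are disjoint.

Now fix $i$. Remove from $U_i$ pairs of vertices with intersecting closed
neighborhoods for as long as possible. Say $t$ pairs are removed and $u$
vertices remain. Then $|U_i|=2t+u$, and $u\le\rho(G)$ because the remaining
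vertices form a packing. Each pair is dominated by one vertex, so
$\gamma(G)\le|A_i|+t+u$. As $k+1\le2k$, we get
\[
(k+1)\gamma(G)\ \le\ (k+1)|A_i|+k(2t+u)+u\ \le\ (k+1)|A_i|+k|U_i|+\rho(G).
\]
Sum over $i=1,\dots,m$ and use \eqref{eq:sums}.
\end{proof}

\begin{proof}[Proof of the theorem]
Since $P$ is independent, the sets $P$, $N(P)$ and $W$ partition $V(H)$. Since
no edge joins $P$ to $W$, the sets $P$ and $N(W)$ are disjoint. Hence
\begin{equation}\label{eq:split}
|D|=d(P)+d(N(P))+d(W),\qquad |D|\ge d(P)+d(N(W)).
\end{equation}
Adding twice the first relation to the second gives
\[
3|D|\ \ge\ \bigl[\,3d(P)+2d(N(P))\,\bigr]+\bigl[\,2d(W)+d(N(W))\,\bigr].
\]
Apply the lemma to the first bracket with $k=2$ and to the second with $k=1$.
This proves \eqref{eq:main}.

Now take $P$ to be a maximum packing of $H$. Then $\gamma_H(P)=\rho(H)$. Also
$\gamma_H(W)\ge\gamma(H)-\rho(H)$, since $P$ together with any set dominating
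$W$ dominates $H$. As $2\gamma(G)-\rho(G)\ge0$, inequality \eqref{eq:main}
gives
\[
3\gamma(G\cp H)\ \ge\
2\gamma(G)\gamma(H)+\bigl(\gamma(G)\rho(H)-\rho(G)\gamma(H)\bigr).
\]
Exchanging $G$ and $H$ changes only the sign of the term in parentheses. This
proves \eqref{eq:23}.
\end{proof}

\section{Remarks}

Nothing in this section is needed for the theorem.

\subsection*{Earlier bounds}
The lemma with $Y=V(H)$ and $k=1$ gives Bre\v{s}ar's bound. Dividing the lemma
by $k$ and letting $k\to\infty$ gives $d(Y)+d(N(Y))\ge\gamma(G)\gamma_H(Y)$.
For $Y=V(H)$ this gives the Clark--Suen bound. For independent $Y$ it gives the
bound $\gamma(G\cp H)\ge\gamma(G)\gamma_H(Y)$ of Aharoni and Szab\'o \cite{AS}.

\subsection*{The companion bound of Aliabadi and Krop}
Theorem~1.4 of \cite{AK} follows in the same way. Let $\rho^{\{2\}}(G)$ be the
largest total weight of a function $V(G)\to\mathbb Z_{\ge0}$ that gives every
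closed neighborhood weight at most $2$. As in \cite{AK}, we quote Steiner's
estimate \cite[Lemma~2.3]{S}: for every $U\subseteq V(G)$,
\[
3\gamma_G(U)\le|U|+\rho^{\{2\}}(G).
\]
In the notation of the lemma it gives
$3\gamma(G)\le3|A_i|+|U_i|+\rho^{\{2\}}(G)$, so by \eqref{eq:sums},
\[
3d(Y)+d(N(Y))\ \ge\ \bigl(3\gamma(G)-\rho^{\{2\}}(G)\bigr)\gamma_H(Y).
\]
Let $P$ be independent. Add three times the first relation in
\eqref{eq:split} to the second. Then use the lemma with $k=3$ for $P$, and the
last inequality for $W$:
\begin{align*}
4\gamma(G\cp H)
&\ge\bigl[\,4d(P)+3d(N(P))\,\bigr]+\bigl[\,3d(W)+d(N(W))\,\bigr]\\
&\ge\bigl(4\gamma(G)-\rho(G)\bigr)\gamma_H(P)
 +\bigl(3\gamma(G)-\rho^{\{2\}}(G)\bigr)\gamma_H(W).
\end{align*}
Since $\rho(G)\le\rho^{\{2\}}(G)/2$, this implies \cite[Theorem~1.4]{AK}, in
which $P$ is a packing and the first coefficient is
$4\gamma(G)-\rho^{\{2\}}(G)/2$.

\begin{thebibliography}{10}

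\bibitem{AS} R.~Aharoni and T.~Szab\'o,
Vizing's conjecture for chordal graphs,
\emph{Discrete Math.} \textbf{309} (2009), 1766--1768.

\bibitem{AK} M.~Aliabadi and E.~Krop,
A $2/3$ bound for Vizing's conjecture,
arXiv:2607.01109 (version dated August 26, 2026).

\bibitem{B} B.~Bre\v{s}ar,
Improving the Clark--Suen bound on the domination number of the Cartesian
product of graphs,
\emph{Discrete Math.} \textbf{340} (2017), 2398--2401.

\bibitem{CS} W.~E.~Clark and S.~Suen,
An inequality related to Vizing's conjecture,
\emph{Electron. J. Combin.} \textbf{7} (2000), Note~4.

\bibitem{S} R.~Steiner,
A constant-factor step towards Vizing's conjecture,
arXiv:2606.14414 (2026).

\bibitem{ST} S.~Suen and J.~Tarr,
An improved inequality related to Vizing's conjecture,
\emph{Electron. J. Combin.} \textbf{19}(1) (2012), Paper~8.

\bibitem{V} V.~G.~Vizing,
Some unsolved problems in graph theory,
\emph{Russian Math. Surveys} \textbf{23}(6) (1968), 125--141.

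\bibitem{W} Y.~Wu,
An improvement on Vizing's conjecture,
arXiv:0909.3695 (2009).

\bibitem{YR} I.~G.~Yero and J.~A.~Rodr\'iguez-Vel\'azquez,
Roman domination in Cartesian product graphs and strong product graphs,
arXiv:1111.3517 (2011).

\bibitem{Z} S.~Zerbib,
An improved bound in Vizing's conjecture,
\emph{Graphs Combin.} \textbf{35} (2019), 1401--1404.

\end{thebibliography}

\end{document}
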